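\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Short proofs of Sidorenko-type theorems in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented graph is \textit{tournament Sidorenko} if its density in large tournaments is asymptotically smallest in the random tournament, and \textit{anti-Sidorenko} if it is asymptotically largest there. He, Mani, Nie, Tung, and Wei used entropy to show that every caterpillar has an anti-Sidorenko orientation, and a Lyapunov exponent estimate to show that almost no orientation of a long path is Sidorenko. We give short elementary proofs of both theorems.

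For caterpillars, the homomorphism count is controlled by the norm of a single matrix, which is a direct sum of all-ones blocks. This gives a bound that is sharp for regular tournaments. For paths, the transitive tournament reduces the problem to telling two binomial distributions apart. This gives an exponentially small bound, and the argument extends to all connected graphs.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Write $\hom(H,G)$ for the number of edge-preserving maps $V(H)\to V(G)$, where $H$ and $G$ are both graphs or both directed graphs, and write
$$
t_H(G)=\frac{\hom(H,G)}{v(G)^{v(H)}}
$$
for the corresponding density. Sidorenko~\cite{Sid} conjectured that $t_H(G)\ge t_{K_2}(G)^{e(H)}$ whenever $H$ is bipartite, so that at a fixed edge density a random graph has asymptotically the fewest copies of $H$. A counterexample was recently announced in~\cite{OAI}.

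Fox, Himwich, Mani, and Zhou~\cite{FHMZ} studied the version of this question in which the host is a tournament. Here the random host can be extremal in either direction. An oriented graph $D$ is TS (\textit{tournament Sidorenko}) if all tournaments $T$ satisfy
\begin{equation}\label{eq:ts}
t_D(T)\ge (1-o(1))\,2^{-e(D)},
\end{equation}
with $o(1)\to0$ as $v(T)\to\infty$. It is TAS (\textit{tournament anti-Sidorenko}) if all tournaments $T$ satisfy
\begin{equation}\label{eq:tas}
t_D(T)\le 2^{-e(D)}.
\end{equation}
Much of the work on these notions is motivated by the following conjecture from~\cite{FHMZ}.

\begin{conjecture}[TAS trees]\label{conj:trees}
Every tree admits a TAS orientation.
\end{conjecture}

The case of paths is a theorem of Sah, Sawhney, and Zhao~\cite{SSZ}, and trees with a single vertex of even degree are handled in~\cite{FHMZ}. He, Mani, Nie, Tung, and Wei~\cite[Theorem 1.4]{HMNTW} proved the conjecture for \textit{caterpillars}, the trees whose non-leaf vertices form a path. Chen, Clemen, and Noel~\cite{CCN} have since proved it for spiders with three legs, using the caterpillar theorem for one of the cases. Our first result is a short proof of the caterpillar theorem, in the following exact form.

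\begin{theorem}[Caterpillar]\label{thm:caterpillar}
Every caterpillar with $k$ edges has an orientation $D$ such that, for every tournament $T$ on $n$ vertices,
$$
\hom(D,T)\le n\left(\frac{n-1}{2}\right)^{k}.
$$
Equivalently, $t_D(T)\le t_{K_2}(T)^k$, where $K_2$ is a single directed edge. In particular, $D$ is TAS.
\end{theorem}

Equality holds whenever $T$ is regular. The proof in~\cite{HMNTW} builds on an entropy argument of Dong and \'Slusarczyk~\cite[Appendix]{SSZ}. It expands the entropy of a random homomorphism from both ends of the spine, averages the two expansions, and balances the spine and leaf terms at each vertex according to the parity of its degree. We keep the orientation of~\cite{HMNTW}, but describe a homomorphism by the images of the edges instead of the vertices. Adding a leaf and extending the spine then become the same operation, namely multiplication by one fixed matrix or its transpose, and it only remains to bound the norm of that matrix. The closest earlier argument is the Cauchy--Schwarz proof for directed paths in~\cite{SSZ}, whose inductive step amounts to this norm bound for one particular sequence of vectors.

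We next turn to arbitrary orientations of a path. Large families of these are now known to be TAS~\cite{CCN,CL}, while it was shown in~\cite[Theorem 1.8]{HMNTW} that only an $o(1)$ fraction are TS. Our second result is a short proof of the latter theorem, with an explicit rate.

\begin{theorem}[TS rarity]\label{thm:rarity}
Among the $2^k$ orientations of the path with $k$ edges, the fraction that are TS is at most $2e^{-m/72}$, where $m=\lfloor (k+1)/3\rfloor$.
\end{theorem}

The original proof derives a random Fibonacci-type recurrence from a weighted tournament on two vertices, applies Furstenberg's law of large numbers for random matrix products, and estimates the Lyapunov exponent through an invariant distribution. Ours rests on the fact that a two-edge path is directed with probability $1/2$ when its edges are oriented at random, but with probability $1/3$ when its vertices are ordered at random. Since no recurrence is involved, the method is not tied to paths.

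\begin{theorem}[TS rarity for connected graphs]\label{thm:connected}
Among the orientations of any connected graph $G$, the fraction that are TS is at most $2e^{-m/128}$, where $m=\lfloor (v(G)-1)/2\rfloor$.
\end{theorem}

No result of~\cite{HMNTW} is used in our proofs. The only theorem we quote is Hoeffding's inequality, and for the $o(1)$ statement the weak law of large numbers would do.

\subsection{Structure of the paper}

Section~\ref{sec:typical} contains the proofs of Theorems~\ref{thm:rarity} and~\ref{thm:connected}. Section~\ref{sec:trees}, which is independent of it, contains the proof of Theorem~\ref{thm:caterpillar}. For completeness it ends with the known short proof of the remaining theorem in the introduction of~\cite{HMNTW}, on pruning isomorphic pairs. We do not revisit the results of that paper on short paths or on local Sidorenko properties.

\section{Typical orientations}\label{sec:typical}

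Call a path with two edges a \textit{wedge}. An oriented wedge is \textit{directed} if exactly one of its edges points into its center. We use Hoeffding's inequality~\cite{Hoe} in the following form: if $X\sim\Bin(m,\theta)$ and $\delta>0$, then each of the events $X\ge(\theta+\delta)m$ and $X\le(\theta-\delta)m$ has probability at most $e^{-2\delta^2m}$.

\begin{proof}[Proof of Theorem~\ref{thm:rarity}]
We compare two probability distributions on the orientations of the path $P$. Let $q$ be the uniform distribution. Let $p$ be the distribution obtained by ordering $V(P)$ uniformly at random and directing each edge toward its later end.

Let $T_n$ be the transitive tournament on $\{1,\dots,n\}$. As $n\to\infty$, a uniformly random map $V(P)\to V(T_n)$ is injective with probability $1-o(1)$, and conditioned on this it orders $V(P)$ uniformly. Thus $t_D(T_n)\to p(D)$ for each orientation $D$. Writing $\cS$ for the set of TS orientations, we get from~\eqref{eq:ts} that
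\begin{equation}\label{eq:dominate}
q(D)\le p(D)\qquad\text{for all }D\in\cS.
\end{equation}

Fix $m$ vertex-disjoint wedges in $P$, and let $X$ be the number of them that are directed. Under $q$ we have $X\sim\Bin(m,1/2)$. Under $p$, a wedge is directed exactly when its center comes second among its three vertices. Disjoint triples are ordered independently, so under $p$ we have $X\sim\Bin(m,1/3)$. Applying~\eqref{eq:dominate} to the members of $\cS$ with $X>5m/12$, and then Hoeffding's inequality with $\delta=1/12$, gives
\begin{equation}\label{eq:test}
q(\cS)\le q\left(X\le \frac{5m}{12}\right)+p\left(X>\frac{5m}{12}\right)\le 2e^{-m/72},
\end{equation}
as required.
\end{proof}

The statistic $X$ is a version of the classical turning point test for randomness, and the first inequality in~\eqref{eq:test} is the standard comparison from hypothesis testing. The numbers $p(D)$ are the probabilities of patterns of rises and falls in a random permutation. Their decay, including for random patterns, was studied by Luck~\cite{Luck}.

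The argument in~\cite{HMNTW} also shows that a typical path fails~\eqref{eq:ts} by an exponential factor, and so does ours. Indeed, replace $\cS$ by the set of all $D$ with $q(D)\le e^{m/144}p(D)$. This multiplies the $p$ term in~\eqref{eq:test} by $e^{m/144}$. Hence all but a $2e^{-m/144}$ fraction of the orientations satisfy $\lim_n t_D(T_n)<e^{-m/144}\,2^{-k}$.

\subsection{Connected graphs}

A connected graph such as a star need not contain many vertex-disjoint wedges. To let the wedges overlap, we replace the transitive tournament by a random blowup of the two-vertex weighted tournament used in~\cite{HMNTW}.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We first find wedges $W_1,\dots,W_m$ in $G$, each sharing at most one vertex with the union of the earlier ones. We may assume that $G$ is a tree, and we use induction, the case $v(G)\le2$ being empty. Let $x,y,z$ be the first three vertices of a longest path. If $y$ has a neighbor $x'\notin\{x,z\}$, then $x$ and $x'$ are leaves; take $W_m=xyx'$ and delete $x,x'$. Otherwise take $W_m=xyz$ and delete $x,y$. What remains is a tree on $v(G)-2$ vertices that meets $W_m$ in one vertex, and it supplies $W_1,\dots,W_{m-1}$.

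Let $q$ be the uniform distribution on the orientations of $G$, and define $p$ by the following rule. Give each vertex an independent uniform label in $\{0,1\}$. Direct each edge whose ends have different labels from $0$ to $1$, and direct every other edge by an independent fair coin. The same rule applied to $K_n$ produces a random tournament $T_n$, and each injection $V(G)\to V(T_n)$ is a homomorphism from $D$ with probability $p(D)$. Thus $\mathbb{E}\,t_D(T_n)\to p(D)$, and~\eqref{eq:dominate} again holds for the set $\cS$ of TS orientations.

Let $X$ be the number of directed wedges among $W_1,\dots,W_m$. These are edge-disjoint, so $X\sim\Bin(m,1/2)$ under $q$. Under $p$, conditioning on the label of the center shows that a wedge is directed with probability $2\cdot\frac14\cdot\frac34=\frac38$. This event is independent of the label of any one vertex, because flipping all labels and all coins reverses every edge and so preserves the event. Now $W_i$ shares no coin and at most one label with the earlier wedges. It is therefore directed with probability $3/8$ even given all of their labels and coins, and so $X\sim\Bin(m,3/8)$ under $p$. As in~\eqref{eq:test},
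\[
q(\cS)\le q\left(X\le \frac{7m}{16}\right)+p\left(X>\frac{7m}{16}\right)\le 2e^{-m/128}.\qedhere
\]
\end{proof}

\section{Anti-Sidorenko orientations of trees}\label{sec:trees}

\subsection{Line digraph method}

Let $T$ be a tournament on $n\ge2$ vertices, and let $L$ be the adjacency matrix of its line digraph. That is, the rows and columns of $L$ are indexed by the $\binom n2$ edges of $T$, and
$$
L(a,b)=\begin{cases}1&\text{if the head of $a$ is the tail of $b$,}\\ 0&\text{otherwise.}\end{cases}
$$
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $\one$ for the all-ones vector.

\begin{lemma}\label{lem:norm}
We have $\|L^\top\|=\|L\|\le (n-1)/2$.
\end{lemma}

\begin{proof}
Group the rows of $L$ by head and the columns by tail. Then $L$ is the direct sum, over the vertices $x$ of $T$, of the all-ones matrices of size $d^-(x)\times d^+(x)$. The block at $x$ has norm
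\[
\sqrt{d^-(x)d^+(x)}\le \frac{d^-(x)+d^+(x)}2=\frac{n-1}2.\qedhere
\]
\end{proof}

The only property of caterpillars that we need is the well-known one that their edges can be listed so that consecutive edges meet.

\begin{proof}[Proof of Theorem~\ref{thm:caterpillar}]
We may assume $k,n\ge2$. Let $v_1\cdots v_r$ be the path of non-leaf vertices. List the leaf edges at $v_1$, then $v_1v_2$, then the leaf edges at $v_2$, then $v_2v_3$, and so on, ending with the leaf edges at $v_r$. In the resulting list $e_1,\dots,e_k$, any two consecutive edges form a wedge.

Define $D$ by orienting $e_1$ arbitrarily, and then orienting each $e_{i+1}$ in turn so that its wedge with $e_i$ is directed. For each $i<k$, either the head of $e_i$ is the tail of $e_{i+1}$, and we put $L_i=L$, or the tail of $e_i$ is the head of $e_{i+1}$, and we put $L_i=L^\top$.

A homomorphism from $D$ to $T$ is determined by the images $a_1,\dots,a_k\in E(T)$ of $e_1,\dots,e_k$, and these images satisfy $L_i(a_i,a_{i+1})=1$ for all $i<k$. Therefore, by Lemma~\ref{lem:norm},
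\begin{align*}
\hom(D,T)&\le\sum_{a_1,\dots,a_k\in E(T)}\ \prod_{i=1}^{k-1}L_i(a_i,a_{i+1})
=\one^\top L_1\cdots L_{k-1}\one\\
&\le\|\one\|^2\,\|L\|^{k-1}
\le\binom n2\left(\frac{n-1}2\right)^{k-1}=n\left(\frac{n-1}2\right)^{k}.\qedhere
\end{align*}
\end{proof}

For example, the spider with legs of lengths $1$, $2$, and $3$ receives the orientation below, for which the authors of~\cite{HMNTW} had only an entropy proof. The corresponding matrix product is $\one^\top L^2(L^\top)^3\one$.

\begin{center}
\begin{tikzpicture}[scale=1.3,
  dot/.style={circle,fill,inner sep=1.6pt,outer sep=1.5pt}]
  \foreach \i in {0,...,5} \node[dot] (u\i) at (\i,0) {};
  \node[dot] (w) at (2,1) {};
  \draw[->,thick] (u0) -- node[below] {$e_1$} (u1);
  \draw[->,thick] (u1) -- node[below] {$e_2$} (u2);
  \draw[->,thick] (u2) -- node[right] {$e_3$} (w);
  \draw[->,thick] (u3) -- node[below] {$e_4$} (u2);
  \draw[->,thick] (u4) -- node[below] {$e_5$} (u3);
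  \draw[->,thick] (u5) -- node[below] {$e_6$} (u4);
\end{tikzpicture}
\end{center}

\subsection{Isomorphic pairs}

Further cases of Conjecture~\ref{conj:trees} follow by combining Theorem~\ref{thm:caterpillar} with the next statement, which is~\cite[Theorem 1.3]{HMNTW}. Its proof is already one application of the AM-GM inequality, and we claim no improvement. We give it in the direct form found in~\cite[Section 2]{CCN}.

\begin{proposition}[Isomorphic pair pruning]\label{prop:prune}
Let $F$ and $H$ be graphs with TAS orientations, and let $u\in V(F)$ and $w\in V(H)$. Form $G$ from the disjoint union of $F$ and two copies of $H$ by joining $u$ to both copies of $w$. Then $G$ has a TAS orientation.
\end{proposition}

\begin{proof}
Give $F$ a TAS orientation $\vec F$, and give both copies of $H$ the same TAS orientation $\vec H$. Direct one new edge into $u$ and the other out of $u$, and call the result $D$. For a vertex $x$ of a tournament $T$, let $h^-(x)$ and $h^+(x)$ count the homomorphisms $\vec H\to T$ that send $w$ to an in-neighbor and to an out-neighbor of $x$, respectively. Then $h^-(x)+h^+(x)\le\hom(\vec H,T)$. A homomorphism $\vec F\to T$ that sends $u$ to $x$ therefore extends to $D$ in $h^-(x)h^+(x)\le\frac14\hom(\vec H,T)^2$ ways. By~\eqref{eq:tas},
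\[
t_D(T)\le\tfrac14\,t_{\vec F}(T)\,t_{\vec H}(T)^2\le2^{-e(D)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{CCN}
H.~Chen, F.~C. Clemen, and J.~A. Noel, \emph{On tournament anti-Sidorenko orientations of trees}, arXiv:2605.14138 (2026).

\bibitem{CL}
H.~Chen and Y.~Lin, \emph{Oriented paths with few direction flips are tournament anti-Sidorenko}, arXiv:2609.14655 (2026).

\bibitem{FHMZ}
J.~Fox, Z.~Himwich, N.~Mani, and Y.~Zhou, \emph{Variations on Sidorenko's conjecture in tournaments}, arXiv:2402.08418 (2024).

\bibitem{HMNTW}
X.~He, N.~Mani, J.~Nie, N.~Tung, and F.~Wei, \emph{New Sidorenko-type inequalities in tournaments}, arXiv:2512.11222 (2025).

\bibitem{Hoe}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Luck}
J.~M. Luck, \emph{On the frequencies of patterns of rises and falls}, arXiv:1309.7764 (2013).

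\bibitem{OAI}
OpenAI, \emph{A counterexample to Sidorenko's conjecture}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{SSZ}
A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Paths of given length in tournaments}, with an appendix by D.~Dong and T.~\'Slusarczyk, Comb. Theory \textbf{3} (2023), arXiv:2012.00262.

\bibitem{Sid}
A.~Sidorenko, \emph{A correlation inequality for bipartite graphs}, Graphs Combin. \textbf{9} (1993), 201--204.

\end{thebibliography}

\end{document}
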